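\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{\bf Gravitational Waves on Elastic Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conversion of a gravitational wave into electromagnetic
radiation by an uncharged, elastic, normal or super-conductor in no
applied field. For a conductor of any shape we show that the cross
section due to electron inertia is at most
$(4\pi G/\omega c^{3})\int d^{3}x/\mathrm{Im}(1/\mu)$, where $\mu$ is the
complex shear modulus, and we bound the additional effect of a strain
dependent work function. The constant is the best possible: per unit
area, a resonant superconducting plate between lossless mirrors comes
arbitrarily close to it. The optimal conversion is thus independent of
the electron's charge and mass. We also obtain the radiation from a
sphere in all multipoles. The known rigid lattice efficiency is
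recovered as a special case. For a typical metal it is too small by a
factor near $10^{6}$ at long wavelengths, while its quadratic growth with
size at short wavelengths does not occur.
\end{abstract}
\maketitle

\section{Introduction}

Chiao proposed that a superconductor might convert gravitational waves
into electromagnetic waves with an efficiency of order
one~\cite{chiao}, and later papers have argued for a strong response due
to charge separation~\cite{minter}. Licht~\cite{licht} calculated the
efficiency $\eta$ for a conductor held at rest in Fermi normal
coordinates, without electrostriction. He found
$3\times10^{-44}(kR)^{8}$ for a small sphere and
$3\times10^{-44}(kR)^{2}$ for a large disk. A solid with sound speed $v$,
however, is rigid only for $kR\ll v/c\sim10^{-5}$.

The elastic response of conducting walls has since been treated
covariantly~\cite{RSS,GKM}, along the lines of Dyson~\cite{dyson}. In
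those treatments the electrons have no inertia and the signal is
proportional to a background field. There are also sum rules for the
frequency integrated absorption by any body~\cite{sumrule}. The coupling
of sound to electromagnetic waves in metals is an old
subject~\cite{VG}, and Adler~\cite{adler} suggested using the field
inside long wires to detect gravitational waves. To our knowledge, none
of this work determines how much a conductor in no applied field can
convert. We show below that the limit on the inertial cross section is
\begin{equation}
S_{0}=\frac{4\pi G}{\omega c^{3}}\int\frac{d^{3}x}{\mathrm{Im}(1/\mu)}\;,
\label{S0}
\end{equation}
and that a superconductor can reach it.

We work to first order in the wave amplitude. The conductor is an
isotropic continuum with a local conductivity, a smooth surface, and no
static field outside it. Self-gravity and the displacement current
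inside the conductor are neglected. For numerical illustrations we use a
model metal with density $8\times10^{3}\,\mathrm{kg/m^{3}}$, sound speeds
3 and 6 km/s, mechanical quality factor $Q=10^{4}$ and, when
superconducting, London depth $\lambda_{L}=100$ nm.

Section II describes the wave and the lattice. Section III gives the
field equations and derives the bound. In section IV we solve for the
sphere and compare with Ref.~\cite{licht}. In section V we show that a
plate saturates the bound, and that a finite shell reaches a fixed
fraction of it.

\section{The Gravitational Wave}

\subsection{Transverse-Traceless Gauge}

In transverse-traceless (TT) gauge the metric perturbation is the real
part of
\begin{equation}
h_{ij}=h\,\varepsilon_{ij}\,e^{i(\vec{k}\cdot\vec{x}-\omega t)}\;,\qquad
\varepsilon_{ii}=k_{j}\varepsilon_{ij}=0\;,\qquad
\varepsilon_{ij}\varepsilon_{ij}^{*}=1\;,
\end{equation}
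with $h>0$ and $\omega=ck$. The energy flux is
\begin{equation}
J_{0}=\frac{c^{3}\omega^{2}h^{2}}{64\pi G}\;.
\label{flux}
\end{equation}
If $P$ is the electromagnetic power leaving the conductor, the cross
section is $S=P/J_{0}$. For a target of radius $R$ the efficiency is
$\eta=S/\pi R^{2}$.

\subsection{The Lattice}

Let $\vec{\xi}$ be the coordinate displacement of the lattice. In any
gauge, its strain and proper acceleration are
\begin{equation}
u_{ij}=\tfrac12(\partial_{i}\xi_{j}+\partial_{j}\xi_{i}+h_{ij})\;,\qquad
a_{i}=\ddot{\xi}_{i}+c\,\dot{h}_{0i}-\tfrac12c^{2}\partial_{i}h_{00}\;.
\label{ua}
\end{equation}
Both are unchanged by $\xi_{i}\to\xi_{i}+\zeta_{i}$,
$h_{\mu\nu}\to h_{\mu\nu}-\partial_{\mu}\zeta_{\nu}-\partial_{\nu}\zeta_{\mu}$.
The fields and the current vanish in the background, so they too are
invariant, and they obey the flat space Maxwell equations. We may
therefore use TT gauge, where $\vec{a}=-\omega^{2}\vec{\xi}$.

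With a hat denoting the traceless part, the stress is
\begin{equation}
T_{ij}=K\,u_{kk}\,\delta_{ij}+2\mu\,\hat{u}_{ij}\;.
\end{equation}
The moduli may depend on position and frequency. The lattice is
dissipative: $\mathrm{Im}(1/K)\geq0$ and $\mathrm{Im}(1/\mu)>0$. Writing
$\mu=\bar{\mu}(1-i/Q)$, we have
$1/\mathrm{Im}(1/\mu)=\bar{\mu}(Q+1/Q)$.

\section{Fields in Conductors}

\subsection{Charged Particles in a Moving Lattice}

The electrons have mass $m$, charge $-e$, density $n_{e}$ and velocity
$\vec{v}_{e}$. Inside the conductor, $\vec{E}$ will denote the
electrochemical field, which includes the gradient of their chemical
potential. Faraday's law is unaffected by this choice. The ions also
move, so the current is
$\vec{J}=-en_{e}(\vec{v}_{e}-\dot{\vec{\xi}})$.

Normal electrons with collision time $t_{c}$ obey
$m\dot{\vec{v}}_{e}=-e\vec{E}-m(\vec{v}_{e}-\dot{\vec{\xi}})/t_{c}$.
In a superconductor, $h_{ij}$ enters the Ginzburg-Landau Lagrangian
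through the kinetic term, which is already of second order. The usual
relation $2m\vec{v}_{e}=\hbar\vec{\nabla}\theta+2e\vec{A}$ and the
Josephson equation for $\dot{\theta}$ therefore hold, and give the same
equation of motion without collisions. In both cases
\begin{equation}
\vec{J}=\sigma\Big(\vec{E}+\frac{m}{e}\vec{a}\Big)\;,\qquad
\vec{\nabla}\times\vec{E}=i\omega\vec{B}\;,\qquad
\vec{\nabla}\times\vec{B}=\mu_{0}\vec{J}\;.
\label{ohm}
\end{equation}
Here $\sigma$ is the Drude conductivity, or
$i/(\omega\mu_{0}\lambda_{L}^{2})$, or their sum. The term in $\vec{a}$ is
the Tolman-Stewart effect~\cite{TS}. Setting $\vec{\xi}=0$ in Fermi
coordinates gives the currents of Ref.~\cite{licht}.

If $\rho$ is the total mass density, the momentum density is
$\rho\dot{\vec{\xi}}-(m/e)\vec{J}$, so that
\begin{equation}
\rho\,a_{i}-\frac{m}{e}\dot{J}_{i}=\partial_{j}T_{ij}\;.
\label{newton}
\end{equation}

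\subsection{At the Surface}

Let $\hat{n}$ be the outward normal, $h_{nn}=h_{ij}n_{i}n_{j}$, and
$u_{s}=(\delta_{ij}-n_{i}n_{j})u_{ij}$ the fractional change of area.
Strain changes the work function $W$, which produces a field outside the
metal~\cite{DMRT}. The potential just outside is shifted by $Vu_{s}$,
where $V=-e^{-1}\partial W/\partial u_{s}$. For a gold (111) surface
$V\approx1.9$ volts~\cite{umeno}, and we take 1 volt for the model metal.
The tangential fields satisfy
\begin{equation}
\vec{E}_{T}^{\,out}=\vec{E}_{T}^{\,in}-\vec{\nabla}_{T}(Vu_{s})\;,\qquad
\vec{B}_{T}^{\,out}=\vec{B}_{T}^{\,in}\;.
\label{jump}
\end{equation}

The surface charge $\Sigma$ obeys $\dot{\Sigma}=\hat{n}\cdot\vec{J}$. By
the Maxwell relation for the surface energy it produces a surface
tension $-V\Sigma$~\cite{umeno}. This is the only force on the surface,
so for every vector field $\vec{\zeta}$
\begin{equation}
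\oint\zeta_{i}T_{ij}n_{j}\,dA
=\oint V\Sigma\,(\delta_{ij}-n_{i}n_{j})\,\partial_{i}\zeta_{j}\,dA\;.
\label{traction}
\end{equation}
The neglect of electrostriction corresponds to $V=0$.

\subsection{A Bound for Any Shape}

We balance the work done by the wave, which is linear in the stress,
against the heating, which is quadratic. Miller et al.\ used this idea
to bound optical cross sections~\cite{miller}. In this subsection
brackets denote time averages of products of real fields.

By Eq.~(\ref{jump}) and Stokes' theorem, the outward Poynting flux just
outside the surface exceeds that just inside by
$\oint Vu_{s}\,\hat{n}\cdot\vec{J}\,dA$. Poynting's theorem then gives
\begin{equation}
P=-\Big\langle\int\vec{J}\cdot\vec{E}\,d^{3}x\Big\rangle
+\Big\langle\oint Vu_{s}\dot{\Sigma}\,dA\Big\rangle\;.
\label{poynting}
\end{equation}
Next we multiply Eq.~(\ref{newton}) by $\dot{\xi}_{i}$, integrate by
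parts, and use Eqs.~(\ref{ua}) and (\ref{traction}):
\begin{equation}
\frac{m}{e}\Big\langle\int\vec{J}\cdot\vec{a}\,d^{3}x\Big\rangle
=\Big\langle\int T_{ij}\big(\tfrac12\dot{h}_{ij}-\dot{u}_{ij}\big)d^{3}x\Big\rangle
+\Big\langle\oint V\Sigma\big(\dot{u}_{s}+\tfrac12\dot{h}_{nn}\big)dA\Big\rangle\;.
\label{work}
\end{equation}
When these two equations are combined, the terms in $u_{s}$ form a total
time derivative and drop out. Let $\Lambda$ be any function in the
conductor that equals $Vh_{nn}/2$ on the surface. Since
$\vec{\nabla}\cdot\vec{J}=0$, the remaining surface term is
$-\langle\int\vec{J}\cdot\vec{\nabla}\Lambda\,d^{3}x\rangle$. Hence
\begin{equation}
P=\int\Big\langle\tfrac12T_{ij}\dot{h}_{ij}-T_{ij}\dot{u}_{ij}
-\vec{J}\cdot\vec{\nabla}\Lambda
-\vec{J}\cdot\Big(\vec{E}+\frac{m}{e}\vec{a}\Big)\Big\rangle\,d^{3}x\;.
\end{equation}

Only $\hat{T}_{ij}$ couples to the traceless $h_{ij}$, and the trace of the
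stress can only dissipate. In terms of complex amplitudes, the integrand
is therefore at most
\begin{equation}
\frac{\omega}{4}\Big[h\,|\hat{T}|-\mathrm{Im}\Big(\frac1\mu\Big)|\hat{T}|^{2}\Big]
+\frac12\Big[|\vec{\nabla}\Lambda|\,|\vec{J}|
-\mathrm{Re}\Big(\frac1\sigma\Big)|\vec{J}|^{2}\Big]\;,
\end{equation}
where $|\hat{T}|^{2}=\hat{T}_{ij}\hat{T}_{ij}^{*}$. Maximizing each
quadratic and dividing by $J_{0}$, we obtain
\begin{equation}
S\;\leq\;S_{0}+\frac{8\pi G}{c^{3}\omega^{2}h^{2}}
\int\frac{|\vec{\nabla}\Lambda|^{2}}{\mathrm{Re}(1/\sigma)}\,d^{3}x\;.
\label{bound}
\end{equation}
If $Vh_{nn}=0$ we may take $\Lambda=0$, and then
\begin{equation}
S\leq S_{0}\;,
\label{bound0}
\end{equation}
even for a superconductor with no resistance. Otherwise
Eq.~(\ref{bound}) requires $\mathrm{Re}(1/\sigma)>0$.

We have assumed nothing about the shape, the wavelength, the mode
spectrum or the strength of the coupling. Since $P$ is the net flux
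through the surface, the bounds also hold when the conductor is
surrounded by passive mirrors or circuits that do not themselves couple
to the wave.

For a sphere we can take $\Lambda=Vh_{ij}x_{i}x_{j}/2R^{2}$, so that
$|\vec{\nabla}\Lambda|\leq|V|h(1/R+k/2)$. For the model metal with $R=1$ m
and $\sigma=10^{8}/\Omega\,\mathrm{m}$, the second term of
Eq.~(\ref{bound}) is then below $10^{-10}S_{0}$ for
$10^{4}<\omega<10^{12}\,\mathrm{s}^{-1}$. At 1 GHz the first term
corresponds to $\eta=5\times10^{-34}Q$.

For comparison, the absorption cross section obeys the sum rule
$\int S_{abs}\,d\omega=(8\pi^{2}G/c^{3})\int\mu_{\infty}d^{3}x$, where
$\mu_{\infty}$ is the high frequency shear modulus~\cite{sumrule}. If a
single critically coupled resonance carried all of this weight, its peak
conversion would be about $S_{0}$. The sum rule alone, however, gives no
limit at a fixed frequency.

\subsection{The Phase of the Superconductor}

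Ref.~\cite{licht} also finds a bulk phase perturbation for pairs of mass
$m^{*}=2m$. At long wavelengths it can be written
$\tilde{\theta}=m^{*}\dot{h}_{ij}x_{i}x_{j}/4\hbar$. Fermi time is related
to TT time by $t_{F}=t+\dot{h}_{ij}x_{i}x_{j}/4c^{2}$~\cite{RSS}. The full
phase, including the rest energy, is thus
$\tilde{\theta}-m^{*}c^{2}t_{F}/\hbar=-m^{*}c^{2}t/\hbar$. A change of time
coordinate removes this perturbation, so it is not by itself an
observable, and we confine ourselves to the radiated power.

\section{Example: The Sphere}

We take a homogeneous sphere of radius $R$ and work to lowest order in
the couplings $m/e$ and $V$. The reaction of the currents on the lattice
is then dropped. The size of the sphere is arbitrary compared with the
gravitational wavelength, the sound wavelengths and the penetration
depth.

\subsection{Vector Spherical Harmonics}

Let the wave travel along $z$, with
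$\varepsilon_{ij}=\varepsilon_{i}\varepsilon_{j}$ and
$\vec{\varepsilon}=(\hat{x}+i\hat{y})/\sqrt2$. By symmetry the total power
is the same for every polarization. With $Y=Y_{l,2}$ we define
\begin{equation}
\vec{\Psi}=r\vec{\nabla}Y\;,\qquad\vec{\Phi}=\hat{n}\times\vec{\Psi}\;,\qquad
N=l(l+1)\;,\qquad w=kR\;.
\end{equation}
The vectors $\vec{\Psi}$ and $\vec{\Phi}$ are orthogonal, each with squared
norm $N$. We also write $F=wj_{l}(w)$ and $H=wh_{l}^{(1)}(w)$.

Differentiating the Legendre expansion of $e^{ikr\cos\theta}$ twice with
respect to $\cos\theta$ gives
\begin{equation}
h_{nn}=h\sum_{l\geq2}c_{l}\frac{j_{l}(kr)}{(kr)^{2}}Y\;,\qquad
c_{l}=-i^{l}\sqrt{\pi(2l+1)N(N-2)}\;.
\end{equation}
The vector $X_{i}=h_{ij}x_{j}$ satisfies $\vec{\nabla}\cdot\vec{X}=0$ and
$\vec{\nabla}\times\vec{X}=k\vec{X}$. For its components along
$Y\hat{n}$, $\vec{\Psi}$ and $\vec{\Phi}$, these imply
$NrX_{\Psi}=(r^{2}X_{r})'$ and $NX_{\Phi}=-krX_{r}$. At $r=R$, therefore,
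\begin{equation}
h_{ij}n_{j}=h\sum_{l\geq2}c_{l}\Big[\frac{F}{w^{3}}Y\hat{n}
+\frac{F'}{Nw^{2}}\vec{\Psi}-\frac{F}{Nw^{2}}\vec{\Phi}\Big]_{i}\;.
\label{hn}
\end{equation}
The factor $hc_{l}$ is omitted from the partial waves below.

\subsection{The Lattice}

The mechanical problem is of the kind treated in Ref.~\cite{RSS}. Let
$v=\sqrt{\mu/\rho}$ and $\tau=\mu/(K+4\mu/3)$. The transverse and
longitudinal wave numbers are $q=\omega/v$ and $p=q\sqrt{\tau}$. We set
$\alpha=pR$ and $\beta=qR$, and use the abbreviations
\begin{equation}
D_{z}=\frac{zj_{l}'(z)}{j_{l}(z)}\;,\qquad
[q]=\frac{j_{l}(qr)}{j_{l}(qR)}\;.
\end{equation}
Since $\partial_{j}h_{ij}=0$ there is no bulk force, and
\begin{equation}
\vec{\xi}=A_{l}R^{2}\,\vec{\nabla}\big([p]Y\big)
+B_{l}R^{2}\,\vec{\nabla}\times\vec{\nabla}\times\big(\vec{x}\,[q]Y\big)
+C_{l}R\,[q]\,\vec{\Phi}\;.
\label{xi}
\end{equation}
The traction due to $\vec{\xi}$ must cancel $\mu h_{ij}n_{j}$. Using
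Bessel's equation to remove second derivatives, we find
\begin{align}
(2N-\beta^{2}-4D_{\alpha})A_{l}+2N(D_{\beta}-1)B_{l}&=-F/w^{3}\;,
\label{el1}\\
2(D_{\alpha}-1)A_{l}+(2N-2-\beta^{2}-2D_{\beta})B_{l}&=-F'/(Nw^{2})\;,
\label{el2}\\
(D_{\beta}-1)C_{l}&=F/(Nw^{2})\;.
\label{el3}
\end{align}
Dissipation excludes free oscillations at real $\omega$, so the solution
is unique. The condition $T_{nn}=0$ gives
$u_{s}=\vec{\nabla}\cdot\vec{\xi}/2\tau=-\tfrac12\beta^{2}A_{l}Y$.

\subsection{The Radiation Field}

Let $\kappa^{2}=i\omega\mu_{0}\sigma$ with $\mathrm{Im}\,\kappa>0$, and let
$\gamma=\kappa R$ and $\chi=\gamma^{2}/(\gamma^{2}-\beta^{2})$.
Eq.~(\ref{ohm}) becomes
$\vec{\nabla}\times\vec{\nabla}\times\vec{E}
=\kappa^{2}(\vec{E}-m\omega^{2}\vec{\xi}/e)$. If $\vec{\xi}_{L}$ is the first
term of Eq.~(\ref{xi}) and $\vec{\xi}_{T}$ the rest, the interior field is
\begin{equation}
\vec{E}=\frac{m\omega^{2}}{e}\big(\vec{\xi}_{L}+\chi\vec{\xi}_{T}\big)
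+f_{0}\vec{\nabla}\times\vec{\nabla}\times\big(\vec{x}\,[\kappa]Y\big)
+kg_{0}[\kappa]\vec{\Phi}\;.
\end{equation}
The exterior field is
\begin{equation}
\vec{E}=\frac{1}{h_{l}^{(1)}(w)}\Big[
f_{l}\vec{\nabla}\times\vec{\nabla}\times\big(\vec{x}\,h_{l}^{(1)}(kr)Y\big)
+kg_{l}\,h_{l}^{(1)}(kr)\vec{\Phi}\Big]\;.
\end{equation}

A field $\vec{\nabla}\times\vec{\nabla}\times(\vec{x}f(r)Y)$ of wave number
$q$ has tangential part $(rf)'\vec{\Psi}/r$ and curl $-q^{2}f\vec{\Phi}$. We
introduce
\begin{equation}
U_{0}=\frac{mc^{2}}{e}\;,\qquad U_{L}=\frac{V}{2}+\frac{mv^{2}}{e}\;,\qquad
D_{h}=\frac{wH'}{H}-1\;.
\end{equation}
Then Eq.~(\ref{jump}) gives, for the TM and TE waves,
\begin{align}
(1+D_{h})f_{l}&=\beta^{2}U_{L}A_{l}+w^{2}U_{0}\chi(1+D_{\beta})B_{l}
+(1+D_{\gamma})f_{0}\;,\nonumber\\
w^{2}f_{l}&=\beta^{2}w^{2}U_{0}\chi B_{l}+\gamma^{2}f_{0}\;,\nonumber\\
g_{l}&=wU_{0}\chi C_{l}+g_{0}\;,\nonumber\\
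D_{h}g_{l}&=wU_{0}\chi D_{\beta}C_{l}+D_{\gamma}g_{0}\;.
\end{align}
Eliminating $f_{0}$ and $g_{0}$,
\begin{align}
f_{l}&=\frac{\beta^{2}U_{L}A_{l}+w^{2}U_{0}\chi B_{l}
\big[1+D_{\beta}-\beta^{2}(1+D_{\gamma})/\gamma^{2}\big]}
{1+D_{h}-w^{2}(1+D_{\gamma})/\gamma^{2}}\;,\label{fl}\\
g_{l}&=wU_{0}\chi C_{l}\,\frac{D_{\gamma}-D_{\beta}}{D_{\gamma}-D_{h}}\;.
\label{gl}
\end{align}

Each partial wave carries the power
$h^{2}|c_{l}|^{2}Nw^{2}(|f_{l}|^{2}+|g_{l}|^{2})/(2\mu_{0}c|H|^{2})$. In terms
of the Planck voltage
$V_{P}=c^{2}/\sqrt{4\pi\epsilon_{0}G}=1.04\times10^{27}$ volts, the
efficiency is
\begin{equation}
\eta=\frac{8}{V_{P}^{2}}\sum_{l\geq2}(2l+1)N^{2}(N-2)\,
\frac{|f_{l}|^{2}+|g_{l}|^{2}}{|H|^{2}}\;.
\label{eta}
\end{equation}
This holds for both normal and super-conductors.

\subsection{Below the Acoustic Resonances}

Suppose $|\beta|\ll1\ll|\gamma|$. Only $l=2$ is important, and
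$F\simeq w^{3}/15$, $|H|\simeq3/w^{2}$, $D_{h}\simeq-3$. For $z=\alpha,\beta$
we have $D_{z}\simeq2-z^{2}/7$.

Eq.~(\ref{el1}) gives $A_{2}+3B_{2}=-1/60$. Subtracting twice
Eq.~(\ref{el2}) from Eq.~(\ref{el1}), and neglecting $w^{2}$ against
$\beta^{2}$, gives $2B_{2}=(8\tau-7)A_{2}$. Thus
$A_{2}=1/[30(19-24\tau)]$, while Eq.~(\ref{el3}) gives $C_{2}=w/90$. It
follows that
\begin{equation}
f_{2}=\frac{U_{0}w^{2}}{120}(1-\Gamma)\;,\qquad
g_{2}=\frac{U_{0}w^{2}}{90}\;,\qquad
\Gamma=\frac{eV}{mv^{2}(19-24\tau)}\;,
\end{equation}
and
\begin{equation}
\eta=\frac{40\pi G}{81\mu_{0}}\Big(\frac{m}{ce}\Big)^{2}(kR)^{8}\;
\frac{16+9|1-\Gamma|^{2}}{25}\;.
\label{low}
\end{equation}
For $V=0$ this is exactly the efficiency of Ref.~\cite{licht}, which was
obtained in different coordinates. In the model metal, however,
$\Gamma\approx1500$ and the last factor is $8\times10^{5}$.

\subsection{Above the Acoustic Resonances}

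At high frequency, sound is absorbed before it crosses the sphere. We
let the imaginary parts of $\alpha$, $\beta$ and $\gamma$ tend to infinity,
holding fixed $w$, $U_{L}$ and
\begin{equation}
U_{T}=\frac{mvc}{e}\,\frac{\kappa}{\kappa+q}\;.
\end{equation}
Then $D_{z}\simeq-iz$, and Eqs.~(\ref{el1})--(\ref{el3}) give
\begin{equation}
A_{l}=\frac{F}{w^{3}\beta^{2}}\;,\qquad
B_{l}=\frac{F'}{Nw^{2}\beta^{2}}\;,\qquad
C_{l}=\frac{iF}{Nw^{2}\beta}\;.
\end{equation}
Eq.~(\ref{eta}) reduces to
\begin{equation}
\eta=\frac{8}{V_{P}^{2}w^{4}}\sum_{l\geq2}(2l+1)(N-2)
\left[\frac{|U_{T}F'+iU_{L}NF/w^{2}|^{2}}{|H'|^{2}}
+\frac{|U_{T}|^{2}F^{2}}{|H|^{2}}\right].
\label{mid}
\end{equation}
As $w\to0$ this becomes $\frac{32}{45}|U_{L}/V_{P}|^{2}w^{4}$.

For large $w$, put $l+\frac12=w\sin\vartheta$. Where
$\cos\vartheta\geq w^{-1/3}$, Debye's expansion~\cite{dlmf} gives
\begin{equation}
H\simeq\frac{e^{i\varphi}}{\sqrt{\cos\vartheta}}\;,\qquad
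H'\simeq i\sqrt{\cos\vartheta}\,e^{i\varphi}\;,\qquad
\frac{d\varphi}{dl}=\vartheta-\frac{\pi}{2}\;,
\end{equation}
with relative errors $O(1/(w\cos^{3}\vartheta))$. Since
$F=\mathrm{Re}\,H$, the bracket in Eq.~(\ref{mid}) is
\begin{equation}
|U_{T}|^{2}+|U_{L}|^{2}\frac{\sin^{4}\vartheta}{2\cos^{2}\vartheta}(1+\cos2\varphi)
+\mathrm{Im}(U_{T}^{*}U_{L})\frac{\sin^{2}\vartheta}{\cos\vartheta}\sin2\varphi\;.
\end{equation}
It contributes to $\eta V_{P}^{2}$ with weight $16\sin^{3}\vartheta/w$, and
$dl=w\cos\vartheta\,d\vartheta$. The smooth terms sum to $4|U_{T}|^{2}$ and to
$8|U_{L}|^{2}\int\sin^{7}\vartheta\,d\vartheta/\cos\vartheta
=|U_{L}|^{2}[\frac83\ln w+O(1)]$.

For the oscillating terms we use the Kusmin-Landau
inequality~\cite{GK}. If the derivative of a phase is monotonic and stays
a distance $\delta$ from the multiples of $2\pi$, the partial sums of its
exponential are $O(1/\delta)$. Here $\delta\sim w^{-1/3}$. The weighted
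amplitudes are monotonic, and are $O(w^{-1/3})$ for the $|U_{L}|^{2}$ term
and $O(w^{-2/3})$ for the cross term. Summation by parts bounds the two
sums by $O(1)$ and $O(w^{-1/3})$.

For the remaining $l$, the uniform Airy approximation~\cite{dlmf} shows
that $F/H$ and $F'/H'$ are $O(1)$, that $F/H'$ is $O(w^{1/3})$, and that all
three decay exponentially in $(l-w)/w^{1/3}$. These terms change the
coefficients of $|U_{T}|^{2}$, $|U_{T}U_{L}|$ and $|U_{L}|^{2}$ by
$O(w^{-2/3})$, $O(w^{-1/3})$ and $O(1)$. The integrated Debye errors have
the same orders. The cross term can be absorbed in the other two errors,
and so
\begin{equation}
\eta=\frac{4|U_{T}|^{2}}{V_{P}^{2}}\Big[1+O(w^{-2/3})\Big]
+\frac{|U_{L}|^{2}}{V_{P}^{2}}\Big[\frac83\ln w+O(1)\Big]\;.
\label{high}
\end{equation}
The efficiency grows only logarithmically with the size. For the model
superconductor at 1 GHz, $|U_{T}|\approx5$ volts and $\eta\approx10^{-52}$.

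\section{High Frequency Gravitational Waves}

The bare sphere falls far short of the bound. We now show that the same
coupling can reach it.

\subsection{The Plate}

Consider an unbounded plate $|z|<d$. At normal incidence
$h_{ij}n_{j}=0$, and all of the equations of section III are solved by
$\vec{\xi}=\vec{J}=\vec{E}=\vec{B}=0$. The faces then radiate nothing. For a
finite disk with $V=0$, Eq.~(\ref{bound0}) gives
$\eta\leq8\pi Gd/[\omega c^{3}\mathrm{Im}(1/\mu)]$ for every $R$. The
$(kR)^{2}$ growth of Ref.~\cite{licht} is therefore a consequence of the
rigid lattice.

Now let the wave travel in the $xz$ plane at an angle $\theta$ to the
normal, cross polarized, so that $h_{zz}=0$ and
$|h_{yz}|^{2}=\frac12h^{2}\sin^{2}\theta$. Then $\vec{\xi}$, $\vec{J}$ and
$\vec{E}$ lie along $y$. Both $u_{s}$ and $\Sigma$ vanish, so $V$ plays no
role. The time averaged fluxes are independent of $x$ and $y$, so
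Eq.~(\ref{bound0}) holds per unit area.

We take a lossless superconductor whose thickness is of the order of the
sound wavelength, with constant $\rho$ and $Q$, and with $\bar{\mu}(z)$ even
in $z$. Since $kd\sim v/c$ and $k\lambda_{L}\ll1$, we may neglect
$x$-derivatives inside the plate, as well as the variation of $h_{yz}$
across it. Then
\begin{gather}
\big[\mu(\xi'+h_{yz})\big]'+\rho\omega^{2}\xi=i\omega\frac{m}{e}J\;,\qquad
\mu(\xi'+h_{yz})\big|_{\pm d}=0\;,\label{pl1}\\
E''=-i\omega\mu_{0}J=\frac{1}{\lambda_{L}^{2}}
\Big(E-\frac{m\omega^{2}}{e}\xi\Big)\;.\label{pl2}
\end{gather}

A perfect mirror at a distance $\pi/(2k\cos\theta)$ behind the plate makes
$E'(d)=0$. Then $E'(-d)=i\omega\mu_{0}I$, where $I=\int J\,dz$. We multiply
Eq.~(\ref{pl2}) by the London profile
\begin{equation}
b(z)=\frac{\cosh[(d-z)/\lambda_{L}]}{\lambda_{L}\sinh(2d/\lambda_{L})}
\end{equation}
and integrate by parts twice. This gives the field on the front face,
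\begin{equation}
E(-d)=-i\omega\mu_{0}\lambda_{L}\coth(2d/\lambda_{L})\,I
+\frac{m\omega^{2}}{e}\int b\,\xi\,dz\;.
\label{face}
\end{equation}

We choose $\omega$ to be the frequency of the lowest shear mode $s(z)$, so
that $(\bar{\mu}s')'=-\rho\omega^{2}s$ with $\bar{\mu}s'=0$ on the faces.
Let
\begin{equation}
M=\int\rho s^{2}dz=\frac{1}{\omega^{2}}\int\bar{\mu}s'^{2}dz\;,\qquad
b_{1}=\int b\,s\,dz\;.
\end{equation}
Since $s$ is odd and monotonic and $b$ is decreasing, $b_{1}\neq0$. To
lowest order in $m/e$ we have $J=Ib$. Projecting Eq.~(\ref{pl1}) on $s$
then gives
\begin{equation}
\xi=-\frac{iQ}{\omega^{2}M}
\Big[h_{yz}\int\bar{\mu}s'dz+i\omega\frac{m}{e}b_{1}I\Big]s(z)\;.
\label{res}
\end{equation}
The other modes, and the imaginary part of $\mu$ in the source, give
relative corrections $O(1/Q)$. The current induced by $\xi$ itself gives a
relative correction of order
$Qm^{2}/(e^{2}\mu_{0}\lambda_{L}^{2}\rho)$, which is $3\times10^{-3}$ for the
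model metal.

Eqs.~(\ref{face}) and (\ref{res}) describe a generator,
$E(-d)=E_{0}+ZI$, with
\begin{equation}
E_{0}=-\frac{imQb_{1}}{eM}\,h_{yz}\int\bar{\mu}s'dz\;,\qquad
\mathrm{Re}\,Z=\Big(\frac{m}{e}\Big)^{2}\frac{\omega Qb_{1}^{2}}{M}\;.
\label{generator}
\end{equation}

\subsection{Matching to the Radiation Field}

A load of impedance $Z^{*}$ draws the power
$|E_{0}|^{2}/(8\,\mathrm{Re}\,Z)$ per unit area. Such a load is provided by
one lossless inductive sheet in front of the plate.

To see this, let $\varrho$ be $k\cos\theta$ times the distance from the
plate, and let $H(\varrho)=e^{i\varrho}$ be the outgoing wave. At the sheet
$dE/d\varrho$ jumps by $\nu E$, where $\nu\geq0$ measures the susceptance.
The field is proportional to $H$ beyond the sheet, and to $H+\mathcal{R}H^{*}$
between the sheet and the plate. Using $H^{*}H'-HH^{*\prime}=2i$, we get
\begin{equation}
\mathcal{R}=\frac{\nu H^{2}}{2i-\nu|H|^{2}}\;,
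\label{refl}
\end{equation}
evaluated at the sheet. The value of $\nu|H|^{2}$ sets the modulus of
$\mathcal{R}$ and the position sets its phase, so $\mathcal{R}$ covers the open
unit disk. The load impedance is a fractional linear function of
$\mathcal{R}$ that maps this disk onto the right half plane. It can therefore
be made equal to $Z^{*}$. The sheet absorbs nothing, so all of the power is
radiated.

The factors $m/e$ and $b_{1}$ cancel in $|E_{0}|^{2}/\mathrm{Re}\,Z$.
Dividing the power by $J_{0}$, and comparing with Eq.~(\ref{S0}), we find
\begin{equation}
\frac{S}{S_{0}}=\sin^{2}\theta\;
\frac{\big(\int\bar{\mu}s'dz\big)^{2}}
{\int\bar{\mu}\,dz\,\int\bar{\mu}s'^{2}dz}\;.
\label{ratio}
\end{equation}
For a homogeneous plate $s=\sin(\pi z/2d)$ and $d=\pi v/2\omega$, so the
fraction is $8/\pi^{2}$. The cross section per unit area is
\begin{equation}
\frac{S}{\mathrm{Area}}=\frac{32\,G\rho v^{3}Q}{\omega^{2}c^{3}}\sin^{2}\theta\;.
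\label{plate}
\end{equation}

For a graded plate with $\bar{\mu}=\frac12\rho\omega^{2}(d^{2}-z^{2})$, the
modes are Legendre polynomials, $s=z$, and the fraction is exactly one.
The corrections to Eq.~(\ref{ratio}) can be made as small as we please by
taking $Q$ large, then $\rho$ large and $v/c$ small. As $\theta\to\pi/2$ we
obtain $S/S_{0}\to1$. Thus the $4\pi$ in Eq.~(\ref{S0}) cannot be replaced
by any smaller constant. For homogeneous conductors it cannot be replaced
by less than $32/\pi$.

\subsection{A Finite Example}

Take a homogeneous spherical shell of the same thickness $2d\ll R$, and
consider the $l=2$ TE wave, for which again $u_{s}=\Sigma=0$. Up to terms of
order $d/R$, Eqs.~(\ref{pl1}) and (\ref{pl2}) apply, with $h_{yz}$ replaced
by the $\vec{\Phi}$ term of Eq.~(\ref{hn}). Its mean square over the sphere
is $5h^{2}j_{2}(w)^{2}/w^{2}$.

We choose $w\approx3.87$, the first zero of $F'$. The empty interior then
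makes the tangential magnetic field vanish on the inner face, so no rear
mirror is needed. Eq.~(\ref{refl}) holds for a concentric sheet with
$\varrho=kr$ and $H=\varrho h_{2}^{(1)}(\varrho)$, so this wave can also be
matched. Its cross section is
\begin{equation}
\frac{S}{S_{0}}=\frac{80}{\pi^{2}}\,\frac{j_{2}(w)^{2}}{w^{2}}\approx0.045\;.
\end{equation}

For the model metal at 1 GHz the shell has a radius of 18 cm and a
thickness of $1.5\,\mu$m, and $\eta\approx10^{-36}$. This is $10^{16}$ times
the value for the bare sphere, and about $10^{6}$ times the rigid lattice
estimate for a disk of the same radius. A surface resistance $R_{s}$ would
reduce it by the factor $\mathrm{Re}\,Z/(\mathrm{Re}\,Z+R_{s})$, where
$\mathrm{Re}\,Z\approx3\times10^{-7}\,\Omega$. The match is confined to a
relative bandwidth of order $\mathrm{Re}\,Z/\mu_{0}c\sim10^{-9}$, so we offer
the shell as an example and not as a practical detector.

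\section{Conclusion}

The largest possible inertial conversion by a conductor in no applied
field is set by its shear modulus and mechanical loss, through
Eq.~(\ref{S0}), and not by the ratio $m/e$. The bound holds for every shape,
and with ideal mirrors it is saturated per unit area by a superconducting
plate. We have not found the best finite shape, for which our example
reaches about 4\% of the bound. For a bare sphere, Eq.~(\ref{eta}) gives the
efficiency at all wavelengths. The work function dominates at long
wavelengths, and electron inertia at $kR\gtrsim1$ in the microwave range.
Although matching gains many orders of magnitude, the efficiencies
obtained remain very far below one.

\end{document}
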